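\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dA}{d_{\mathbf{A}}}
\newcommand{\dAx}{d^{\times}_{\mathbf{A}}}
\newcommand{\dbar}{\partial_{\overline{\zeta}}}

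\begin{document}

\title[Faber--Krahn inequalities for higher magnetic eigenvalues]{Faber--Krahn inequalities for the higher eigenvalues of magnetic Laplace and Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the eigenvalues of the Dirichlet Laplacian and of the infinite mass Dirac operator, in a constant magnetic field, depend on the shape of a simply connected planar domain. We prove Baur's conjecture: at fixed area, the disk minimizes the $n$-th Dirichlet eigenvalue as soon as the domain carries $n$ flux quanta. The disk also minimizes the $n$-th positive Dirac eigenvalue, at fixed perimeter throughout the first Landau gap, and at fixed area when the flux exceeds a constant depending only on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivations and main results}

\subsection{Magnetic operators on a bounded domain}
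This article is about the shapes that minimize the eigenvalues of two operators with a constant magnetic field $B>0$.

\subsubsection{The field and its flux}
We write $z=z_1+iz_2$ for the points of the plane and we use the vector potential $\mathbf{A}=\frac B2(-z_2,z_1)$. The number of flux quanta through a bounded open set $\Omega$ is
\[
\Phi=\frac{B|\Omega|}{2\pi}\,.
\]
Both operators are built from
\[
\dA=-i\Big(2\partial_z-\frac B2\overline z\Big)\,,\qquad \dAx=-i\Big(2\partial_{\overline z}+\frac B2 z\Big)\,.
\]
The norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_{\partial\Omega}$. For $u\in H^1_0(\Omega)$,
\begin{equation}\label{eq.comm}
\|(-i\nabla-\mathbf A)u\|^2=\|\dAx u\|^2+B\|u\|^2=\|\dA u\|^2-B\|u\|^2\,.
\end{equation}
If $\Omega$ is smooth (which always means $\mathscr C^\infty$), with outer unit normal $\mathbf N\in\C$, then
\begin{equation}\label{eq.ipp}
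\langle \dA v,u\rangle=\langle v,\dAx u\rangle+\langle -i\overline{\mathbf N}v,u\rangle_{\partial\Omega}\,,\qquad u,v\in H^1(\Omega)\,.
\end{equation}

\subsubsection{The magnetic Dirichlet Laplacian}
Let $(\lambda_n(\Omega))_{n\geq1}$ be the eigenvalues of $(-i\nabla-\mathbf A)^2$ with form domain $H^1_0(\Omega)$, in non-decreasing order and with multiplicities. They lie above $B$, the lowest of the Landau levels $B,3B,5B,\dots$ We work with the following sets, which need not be regular or connected.

\begin{assumption}\label{assu}
The set $\Omega\subset\R^2$ is open, bounded and non-empty, and each of its connected components is simply connected.
\end{assumption}

\subsubsection{The magnetic Dirac operator}
On a smooth, bounded and simply connected domain, the Dirac operator with infinite mass boundary condition is
\[
\mathscr D=\begin{pmatrix}0&\dA\\ \dAx&0\end{pmatrix}\,,\qquad
\mathrm{Dom}(\mathscr D)=\{\psi\in H^1(\Omega,\C^2):\psi_2=i\mathbf N\psi_1\text{ on }\partial\Omega\}\,.
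\]
It is self-adjoint with compact resolvent. On the whole plane, its lowest non-negative Landau levels are $0$ and $\sqrt{2B}$. On $\Omega$, its positive eigenvalues are given by the min-max formula of \cite[Section 1.2]{BLTRS23},
\begin{equation}\label{eq.minmax}
\lambda_n^+(\Omega)=\inf_{\substack{W\subset H^1(\Omega)\\ \dim W=n}}\ \sup_{u\in W\setminus\{0\}}
\frac{\|u\|^2_{\partial\Omega}+\sqrt{\|u\|^4_{\partial\Omega}+4\|u\|^2\|\dAx u\|^2}}{2\|u\|^2}\,.
\end{equation}
The formula is stated there on the sum of $H^1(\Omega)$ and of a Hardy space, in which $H^1(\Omega)$ is dense. The quotient in \eqref{eq.minmax} is the positive root $\lambda$ of
\[
q_\lambda(u)=\|\dAx u\|^2+\lambda\|u\|^2_{\partial\Omega}-\lambda^2\|u\|^2\,.
\]

\subsection{Main results}
Let $\phi$ solve $\Delta\phi=1$ in $\Omega$ and $\phi=0$ on $\partial\Omega$. When $\phi$ has a unique and non-degenerate minimum $\phi_{\min}$, we have, for each $n$,
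\begin{equation}\label{eq.asymp}
\lambda_n^+(\Omega)=C_n(\Omega)B^ne^{2B\phi_{\min}}(1+o(1))\,,\qquad B\to+\infty\,.
\end{equation}
This is proved in \cite{BLTRS23} for bounded domains. Le Treust, Raymond and Royer \cite{LTRR24} established it for curved strips, where the bending creates bound states by lowering $\phi_{\min}$. The same exponential governs $\lambda_n(\Omega)-B$, see \cite{BLTRS21}.

These results lead one to ask how far the geometry can lower the eigenvalues. The exponent in \eqref{eq.asymp} does not depend on $n$, and, at fixed area, $\phi_{\min}$ is smallest for the disk. Hence the disk is a candidate minimizer for all the low-lying eigenvalues at once. However, the remainder in \eqref{eq.asymp} is not uniform in $\Omega$, so that the formula does not identify the minimizer for any given $B$. On numerical grounds, Baur conjectured that the disk minimizes $\lambda_n$ as soon as $\Phi\geq n$, see \cite[Conjecture 4.2]{Baur} and its statement for simply connected domains in \cite[Conjecture 1]{LM}. Our main theorem proves this conjecture.

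\begin{theorem}\label{thm.main}
Let $\Omega$ satisfy Assumption \ref{assu}, let $D$ be a disk with $|D|=|\Omega|$, and let $n\geq1$. If $\Phi\geq n$, then
\[
\lambda_n(\Omega)\geq\lambda_n(D)\,.
\]
If $\Phi>n$, equality holds only when $\Omega$ is a disk. Moreover, $\lambda_n(\Omega)\geq\min(\lambda_n(D),3B)$ for all $n\geq 1$ and $B>0$.
\end{theorem}

Thus, below any energy $\lambda\leq 3B$, no simply connected domain has more eigenvalues than the disk of the same area. The conditions on the flux and on the topology are both needed.

\begin{proposition}\label{prop.sharp}
The following holds.
\begin{enumerate}[\rm (i)]
\item\label{it.sharp1} Let $n\geq2$. When $\Phi=n$, a union of $n$ disjoint equal disks also minimizes $\lambda_n$. When $\Phi<n$ is close enough to $n$, there is a simply connected domain with $|\Omega|=|D|$ and $\lambda_n(\Omega)<\lambda_n(D)$.
\item\label{it.sharp2} Let $n\geq3$ and $\Phi\geq n$. There is an annulus with $|\Omega|=|D|$ and $\lambda_n(\Omega)<\lambda_n(D)$.
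\end{enumerate}
\end{proposition}

We now turn to the Dirac operator.

\begin{theorem}\label{thm.dirac}
Let $\Omega$ be a smooth, bounded and simply connected domain, and let $n\geq1$.
\begin{enumerate}[\rm (i)]
\item\label{it.perim} Let $D'$ be a disk with $|\partial D'|=|\partial\Omega|$, and let $\Phi'=B|\partial\Omega|^2/(8\pi^2)$ be its flux. For all $B>0$,
\[
\lambda_n^+(\Omega)\geq\min\big(\lambda_n^+(D'),\sqrt{2B}\big)\,.
\]
If $n\leq\Phi'+\sqrt{\Phi'}$, then $\lambda_n^+(\Omega)\geq\lambda_n^+(D')$. If $n<\Phi'+\sqrt{\Phi'}$, equality holds only when $\Omega$ is a disk.
\item\label{it.area} Let $D$ be a disk with $|D|=|\Omega|$, and let $\mathfrak r$ be the conformal radius of $\Omega$ at a minimum point of $\phi$. There exists $\Phi_n>0$, depending only on $n$, such that, if $\Phi\geq\Phi_n$,
\[
\lambda_n^+(\Omega)\geq\Big(2-\frac{\pi\mathfrak r^2}{|\Omega|}\Big)\lambda_n^+(D)\,.
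\]
In particular, $\lambda_n^+(\Omega)>\lambda_n^+(D)$ unless $\Omega$ is a disk.
\end{enumerate}
\end{theorem}

\begin{remark}
~
\begin{enumerate}[\rm (i)]
\item For $n=1$, the inequality of Theorem \ref{thm.main} is due to Erd\H{o}s \cite{Erdos}, with no condition on the flux or on the topology. Without magnetic field, the situation is very different: the minimizer of $\lambda_2$ consists of two disks, no minimizer has been determined for $n\geq3$, and the disk is not one for $n\geq5$, see \cite{Berger} and the introduction of \cite{Baur}.
\item The closest earlier work is that of Lotoreichik and Morin \cite{LM}. They prove that a domain of unit area doing at least as well as the disk has Fraenkel asymmetry $\mathscr O((\ln B/B)^{1/3})$, for $\lambda_n$ and for $\lambda_n^+$, and they suggest that the conjecture has a Dirac counterpart. They note that their estimate does not give the conjecture, even for large $B$. To our knowledge, no case with $\Phi>n\geq2$ was known.
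\item For $B=0$, the Faber--Krahn inequality for $\lambda_1^+$ was recently proved by Ammari and Qiu \cite{AQ}, by applying the isoperimetric inequality to a map of degree one built from the eigenspinor. Also for $B=0$, Tang and Wang \cite{TW} have obtained P\'olya's lower bound for all the Dirichlet eigenvalues of simply connected domains. We do not use these results.
\item The numbers $\sqrt{\lambda_n(\Omega)-B}$ are the positive eigenvalues of a Dirac operator with zigzag boundary condition, see \cite{BLTRS23}. Theorem \ref{thm.main} therefore applies to this operator as well.
\item We do not determine the best constant $\Phi_n$ in Theorem \ref{thm.dirac}. We also leave open whether Theorem \ref{thm.main} holds for $n=2$ on domains with holes.
\end{enumerate}
\end{remark}

\subsection{Organization and strategy}
Section \ref{sec.disk} gives upper bounds on the disk in terms of a Riccati equation. Section \ref{sec.gap} contains the proofs of Theorem \ref{thm.main} and of Point \eqref{it.perim} of Theorem \ref{thm.dirac}. The difficulty is that symmetrization does not preserve orthogonality, so that it loses track of the index $n$. We first convert the index into a topological degree. In an $n$-dimensional space of test functions, we find an element of the form $\dA v$, where $v$ has modulus one on the boundary and winds at least $n$ times (Proposition \ref{prop.degree}). The degree is then seen by all the level curves $\{|v|^2=s\}$ with $s<1$. On these curves, the isoperimetric inequality gives a lower bound for the energy of $v$, which is attained on the disk (Proposition \ref{prop.energy}).

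The ingredients come from several places. Borsuk's theorem and Blaschke products were combined by Fisher and Micchelli \cite{FM} to compute widths of classes of holomorphic functions. Poreda \cite{Poreda} characterized the errors of best holomorphic approximation by their constant modulus and their winding number. Boundary values of modulus one and prescribed degree, and energy bounds obtained on the level curves of the modulus, are familiar in Ginzburg--Landau theory \cite{BM,Sandier}. The use of the flux enclosed by a level curve is the idea of \cite{Erdos}.

Section \ref{sec.area} proves Point \eqref{it.area} of Theorem \ref{thm.dirac}. As in \cite{BLTRS23,LTRR24}, we project the test functions on the Hardy space. What has to be added is an expansion near the disk, whose error is quadratic in the deformation and requires no control of the boundary. Proposition \ref{prop.sharp} is proved in Appendix \ref{app.sharp}.

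\section{Estimates on the disk}\label{sec.disk}

Replacing $(\Omega,B)$ by $(t\Omega,t^{-2}B)$ preserves $\Phi$, divides $\lambda_n$ by $t^2$ and divides $\lambda_n^+$ by $t$. In Sections \ref{sec.disk} and \ref{sec.gap} and in Appendix \ref{app.sharp}, we may therefore take
\[
B=2\,,\qquad\text{so that}\qquad \Phi=|\Omega|/\pi\,.
\]
We write the energies as $2+4\nu$ for the Laplacian and $2\sqrt\nu$ for the Dirac operator. In both cases, the first Landau gap corresponds to $0<\nu<1$.

\subsection{A Riccati equation}

\begin{notation}
For $n\geq1$ fixed, we consider the Kummer function
\[
f_\nu(x)=\sum_{k\geq0}\frac{(-\nu)_k}{(n)_k}\frac{x^k}{k!}\,,\qquad (a)_k=a(a+1)\cdots(a+k-1)\,.
\]
It solves $xf''+(n-x)f'+\nu f=0$, that is
\begin{equation}\label{eq.kummer}
(x^ne^{-x}f_\nu')'=-\nu x^{n-1}e^{-x}f_\nu\,.
\end{equation}
Note that $f_0=1$ and $f_1=1-x/n$.
\end{notation}

\begin{lemma}\label{lem.riccati}
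Let $\nu\in(0,1]$.
\begin{enumerate}[\rm (i)]
\item We have $f_\nu'<0$ and $f_\nu''\leq0$ on $[0,+\infty)$, and $f_\nu$ has a unique positive zero $X_n(\nu)$. The map $X_n$ is a smooth decreasing bijection from $(0,1]$ onto $[n,+\infty)$, and
\begin{equation}\label{eq.Xprime}
X_n'(\nu)=-\frac{\int_0^{X}x^{n-1}e^{-x}f_\nu^2\dd x}{X^ne^{-X}f_\nu'(X)^2}\,,\qquad X=X_n(\nu)\,.
\end{equation}
\item The function $y_\nu=-\nu f_\nu/f_\nu'$ satisfies $y_\nu(0)=n$ and, for $x>0$,
\begin{equation}\label{eq.riccati}
y_\nu'+\nu=-\frac{y_\nu(y_\nu+x-n)}{x}\,,\qquad y_\nu+x-n\geq0\,.
\end{equation}
The last inequality is strict if $\nu<1$. The function $y_\nu$ is positive and decreasing on $[0,X_n(\nu))$, and negative on $(X_n(\nu),+\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $x$ in $f_\nu$ is $-\nu/n$. The following ones are non-positive, and they are negative if $\nu<1$. This gives the signs of $f_\nu'$ and $f''_\nu$ and the existence of a unique, simple, positive zero. With $\dot f=\partial_\nu f_\nu$, \eqref{eq.kummer} yields
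\[
\big(x^ne^{-x}(\dot ff_\nu'-f_\nu\dot f')\big)'=x^{n-1}e^{-x}f_\nu^2\,.
\]
We integrate over $(0,X)$ and use $X_n'=-\dot f(X)/f_\nu'(X)$ to get \eqref{eq.Xprime}. Moreover, $X_n(1)=n$, and $X_n(\nu)\to+\infty$ as $\nu\to0$ since $f_0=1$. Finally, Kummer's equation gives $y_\nu+x-n=xf_\nu''/f_\nu'$, while $y_\nu'+\nu=-y_\nu f_\nu''/f_\nu'$. The second point follows.
\end{proof}

\subsection{Upper bounds for the eigenvalues}

\begin{lemma}\label{lem.disk}
Let $\nu\in(0,1]$ and $D_R=\{|z|<R\}$.
\begin{enumerate}[\rm (i)]
\item If $X_n(\nu)\leq R^2$, then $\lambda_n(D_R)\leq2+4\nu$.
\item If $y_\nu(R^2)\leq\sqrt\nu R$, then $\lambda_n^+(D_R)\leq2\sqrt\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u_m=z^me^{-|z|^2/2}g(|z|^2)$, with $g$ real, we have
\begin{equation}\label{eq.sector}
\|\dAx u_m\|^2-4\nu\|u_m\|^2=4\pi\int x^me^{-x}\big(x(g')^2-\nu g^2\big)\dd x\,.
\end{equation}
Functions with different $m$ are orthogonal for all the forms under consideration. Let $f=f_\nu$ and $0<a\leq X_n(\nu)$. An integration by parts gives
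\begin{multline}\label{eq.sector2}
\int_0^ax^me^{-x}\big(x(f')^2-\nu f^2\big)\dd x\\
=a^{m+1}e^{-a}f(a)f'(a)+(n-1-m)\int_0^ax^me^{-x}ff'\dd x\,,
\end{multline}
and the last integral is negative. We take $g=\max(f,0)$ and $0\leq m\leq n-1$.

If $X_n(\nu)\leq R^2$, then $u_m\in H^1_0(D_R)$ and \eqref{eq.sector} is non-positive. Both conclusions follow from the min-max formulas. If $R^2<X_n(\nu)$, then
\[
q_{2\sqrt\nu}(u_m)\leq4\pi R^{2m+1}e^{-R^2}f(R^2)f'(R^2)\Big(R-\frac{y_\nu(R^2)}{\sqrt\nu}\Big)\,,
\]
which is non-positive under the assumption of the second point.
\end{proof}

\section{Lower bounds in the first Landau gap}\label{sec.gap}

\subsection{Two propositions and their consequences}

\begin{notation}
~
\begin{enumerate}[\rm a)]
\item A \emph{regular set} is a finite union of smooth, bounded, simply connected domains with disjoint closures.
\item When $\Omega$ is regular, we let
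\[
\mathscr U_n(\Omega)=\{v\in\mathscr C^\infty(\overline\Omega):|v|=1\text{ on }\partial\Omega\,,\ \deg v\geq n\}\,,
\]
where $\deg v$ is the sum of the winding numbers of $v$ along the boundary curves, oriented counterclockwise. We also let
\[
\mathscr E_\nu(v)=\|\dA v\|^2-4\nu\|v\|^2\,.
\]
\item A \emph{profile} of $\Omega$ is a function $I:(0,\Phi]\to(0,+\infty)$ such that $|\partial E|^2\geq4\pi^2I(|E|/\pi)$ for all non-empty smooth open sets $E\Subset\Omega$. By the isoperimetric inequality, $I(x)=x$ is always a profile.
\end{enumerate}
\end{notation}

\begin{proposition}\label{prop.degree}
Let $\Omega$ be regular and connected, and let $\nu\in(0,1)$.
\begin{enumerate}[\rm (a)]
\item\label{it.dega} If $\lambda_n(\Omega)<2+4\nu$, there exists $v\in\mathscr U_n(\Omega)$ with $\mathscr E_\nu(v)\leq0$.
\item\label{it.degb} If $\lambda_n^+(\Omega)<2\sqrt\nu$, there exists $v\in\mathscr U_n(\Omega)$ with $\mathscr E_\nu(v)\leq2\sqrt\nu\,|\partial\Omega|$.
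\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop.energy}
Let $\Omega$ be a regular set, let $I$ be a profile of $\Omega$, and let $\nu\in(0,1]$. Assume that $Y\in\mathscr C^1([0,\Phi])$ satisfies, on $(0,\Phi]$,
\begin{equation}\label{eq.Y}
Y'+\nu=-\frac{Y(Y+x-n)}{I(x)}\,,\qquad Y\geq0\,,\qquad Y+x-n\geq0\,.
\end{equation}
Then $\mathscr E_\nu(v)\geq4\pi Y(\Phi)$ for all $v\in\mathscr U_n(\Omega)$.
\end{proposition}

They are proved in Sections \ref{sec.degree} and \ref{sec.energy}. We first deduce the theorems.

\begin{corollary}\label{cor.crit}
Let $\Omega$ satisfy Assumption \ref{assu}, let $I$ be a profile of $\Omega$, and let $\nu\in(0,1)$. If \eqref{eq.Y} has a solution $Y\in\mathscr C^1([0,\Phi])$ that is positive on $[0,\Phi]$, then $\lambda_n(\Omega)\geq2+4\nu$.
\end{corollary}

\begin{proof}
Assume that $\lambda_n(\Omega)<2+4\nu$. The Rayleigh quotient is then less than $2+4\nu$ on an $n$-dimensional subspace of $\mathscr C_c^\infty(\Omega)$, whose elements are supported in a fixed compact set. This set meets finitely many components of $\Omega$, and each component is exhausted by the images of concentric disks under a Riemann map. Hence there is a regular set $\Omega'\Subset\Omega$ with $\lambda_n(\Omega')<2+4\nu$.

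Let $n_j$ be the number of eigenvalues less than $2+4\nu$ on the $j$-th component of $\Omega'$. We have $\sum_jn_j\geq n$, and we discard the components with $n_j=0$. Applying Proposition \ref{prop.degree} on each component with the index $n_j$, we get $v\in\mathscr U_n(\Omega')$ with $\mathscr E_\nu(v)\leq0$. But Proposition \ref{prop.energy} gives $\mathscr E_\nu(v)\geq4\pi Y(|\Omega'|/\pi)>0$.
\end{proof}

\subsubsection{Proof of the inequalities in Theorem \ref{thm.main}}
By Lemma \ref{lem.riccati}, Corollary \ref{cor.crit} applies with $I(x)=x$ and $Y=y_\nu$ whenever $\nu\in(0,1)$ and $X_n(\nu)>\Phi$.

If $\Phi<n$, all $\nu\in(0,1)$ are allowed, so that $\lambda_n(\Omega)\geq6=3B$. If $\Phi\geq n$, define $\nu_*\in(0,1]$ by $X_n(\nu_*)=\Phi$. All $\nu\in(0,\nu_*)$ are allowed and, with Lemma \ref{lem.disk},
\[
\lambda_n(\Omega)\geq2+4\nu_*\geq\lambda_n(D)\,.
\]
This proves both inequalities of the theorem. Taking $\Omega=D$, we also find that
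\begin{equation}\label{eq.diskvalue}
\lambda_n(D)=2+4X_n^{-1}(\Phi)\qquad\text{when }\Phi\geq n\,.
\end{equation}

\subsubsection{The case of equality in Theorem \ref{thm.main}}
Assume that $\Phi>n$, so that $\nu_*<1$, and that $\Omega$ is not a disk. Let $r_0$ be the radius of a largest open disk contained in $\Omega$. An open set that contains a disk and has the same area is equal to this disk. Thus $r_0^2<\Phi$. We claim that
\[
I(x)=x+\frac{(x-r_0^2)_+^2}{4r_0^2}
\]
is a profile of $\Omega$.

We use Bonnesen's inequality \cite{Osserman}: a rectifiable Jordan curve of length $L$, whose interior has area $a$ and inradius $t$, satisfies $L\geq a/t+\pi t$. Let $E\Subset\Omega$ be smooth. By Assumption \ref{assu}, the interior of the outer boundary curve of each component of $E$ lies in $\Omega$. This curve therefore has length at least
\[
\ell(a)=\inf_{0<t\leq r_0}\Big(\frac at+\pi t\Big)\,,
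\]
where $a$ is the area that it encloses. The function $\ell$ is increasing and concave, with $\ell(0)=0$, hence subadditive. It follows that $|\partial E|\geq\ell(|E|)$. Since $\ell(\pi x)^2=4\pi^2I(x)$, the claim is proved.

Let $Y_\nu$ be equal to $y_\nu$ on $[0,r_0^2]$, and continue it as a solution of the differential equation in \eqref{eq.Y}. With $Y=Y_{\nu_*}$ and $y=y_{\nu_*}$, we have, for $x>r_0^2$,
\[
(Y-y)'+\frac{Y+y+x-n}{I}(Y-y)=y(y+x-n)\Big(\frac1x-\frac1I\Big)\,.
\]
The right-hand side is positive on $(r_0^2,\Phi)$. Hence $Y>y\geq0$ on $(r_0^2,\Phi]$, as long as $Y$ exists. Then $Y+x-n>0$ and $Y$ is decreasing, so that $Y$ remains bounded and exists up to $\Phi$.

Thus $Y$ and $Y+x-n$ are positive on the compact interval $[r_0^2,\Phi]$. By continuous dependence, the same is true for $Y_\nu$, for some $\nu\in(\nu_*,1)$. Since $y_\nu(r_0^2)>0$, Lemma \ref{lem.riccati} gives the required signs on $[0,r_0^2]$. By Corollary \ref{cor.crit}, $\lambda_n(\Omega)\geq2+4\nu>\lambda_n(D)$. This completes the proof of Theorem \ref{thm.main}.

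\subsubsection{Proof of Point \eqref{it.perim} of Theorem \ref{thm.dirac}}
Write $|\partial\Omega|=2\pi R$, so that $\Phi'=R^2$. We have $\Phi\leq R^2$, with equality only for a disk. Assume that $\lambda_n^+(\Omega)=2\sqrt{\nu_*}$ with $\nu_*<1$. For all $\nu\in(\nu_*,1)$,
\begin{equation}\label{eq.AL}
y_\nu(\Phi)\leq\sqrt\nu R\,.
\end{equation}
Indeed, this is clear if $\Phi\geq X_n(\nu)$. Otherwise, it follows from Point \eqref{it.degb} of Proposition \ref{prop.degree} and from Proposition \ref{prop.energy} with $I(x)=x$ and $Y=y_\nu$.

By continuity, \eqref{eq.AL} holds for $\nu=\nu_*$. Since $y_{\nu_*}$ decreases until it vanishes and is negative afterwards, we get $y_{\nu_*}(R^2)\leq\sqrt{\nu_*}R$. Lemma \ref{lem.disk} gives $\lambda_n^+(D')\leq\lambda_n^+(\Omega)$. If $\Omega$ is not a disk, then $y_{\nu_*}(R^2)<\sqrt{\nu_*}R$. We can then apply the lemma with some $\nu<\nu_*$, and $\lambda_n^+(D')<\lambda_n^+(\Omega)$.

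It remains to notice that $y_1(R^2)=n-R^2$. By Lemma \ref{lem.disk}, $\lambda_n^+(D')\leq2=\sqrt{2B}$ when $n\leq R^2+R$, and $\lambda_n^+(D')<2$ when $n<R^2+R$.

\subsection{From the index to the degree}\label{sec.degree}
We prove Proposition \ref{prop.degree}. Let $\D$ be the unit disk, $\T$ its boundary, and $H^\infty$ the space of bounded holomorphic functions of $\xi\in\D$. We need two classical theorems.
\begin{itemize}
\item \emph{Carath\'eodory--Fej\'er} \cite{CF}. Let $N\geq1$, and let $p$ be a polynomial that is not divisible by $\xi^N$. The set $p+\xi^NH^\infty$ has a unique element of least supremum norm. This element is a constant multiple of a finite Blaschke product of degree at most $N-1$.
\item \emph{Krein--Krasnosel'skii--Milman} \cite[Lemma IV.2.3]{Kato}, a consequence of Borsuk's theorem. If $E_1,E_2$ are finite-dimensional subspaces of a normed space with $\dim E_1>\dim E_2$, there exists $p\in E_1$ of norm $1$ such that $\operatorname{dist}(p,E_2)=1$.
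\end{itemize}

\subsubsection{Primitives with unimodular boundary values}
Let $\zeta:\Omega\to\D$ be a biholomorphism. Since $\Omega$ is smooth, $\zeta$ extends to a diffeomorphism between the closures. Let $\Theta\in\mathscr C^\infty(\overline\Omega)$ be holomorphic, with $\Re\Theta=|z|^2/2$ on $\partial\Omega$, and let
\[
\omega=\exp\big(|z|^2/2-\overline\Theta\big)\,.
\]
Then $\dA\omega=0$ and $|\omega|=e^{2\phi}$. On $\partial\Omega$, $\omega$ has modulus one and degree zero. For every function $P$ that is smooth on $\overline\D$, seen as a function on $\overline\Omega$ through $\zeta$,
\begin{equation}\label{eq.primitive}
\dA(\omega P)=-2i\omega\zeta'\partial_\zeta P\,.
\end{equation}
Consider the space
\[
\mathcal C=\omega\zeta'\,\C[\zeta,\overline\zeta]\,.
\]
The polynomials are dense in $\mathscr C^1(\overline\D)$, and $\omega\zeta'$ is smooth and does not vanish on $\overline\Omega$. Hence $\mathcal C$ is dense in $H^1(\Omega)$, and its subspace $(1-|\zeta|^2)\mathcal C$ is dense in $H^1_0(\Omega)$.

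\begin{lemma}\label{lem.unimodular}
Let $W\subset\mathcal C$ be a subspace of dimension $n$. There exists $v\in\mathscr C^\infty(\overline\Omega)$ such that $\dA v\in W\setminus\{0\}$, and either $v=0$ on $\partial\Omega$ or $v\in\mathscr U_n(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq.primitive}, there is a linear map $W\ni u\mapsto P_u\in\C[\zeta,\overline\zeta]$ such that $\dA(\omega P_u)=u$. Take $N\geq n$ larger than the total degrees of all the $P_u$. There is a unique polynomial $p_u$ in one variable, which depends linearly on $u$, such that
\[
P_u=\zeta^Np_u(\overline\zeta)\qquad\text{when }|\zeta|=1\,.
\]
For $g$ holomorphic near $\overline\D$, the function $v=\omega\big(P_u+g(\overline\zeta)\big)$ satisfies
\begin{equation}\label{eq.v}
\dA v=u\,,\qquad v=\omega\zeta^Nb(\overline\zeta)\ \text{ on }\partial\Omega\,,\qquad\text{where } b=p_u+\xi^Ng\,.
\end{equation}
If $\xi^N$ divides $p_u$ for some $u\neq0$, we can achieve $b=0$, and we are done.

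Otherwise, the classes of the $p_u$ form an $n$-dimensional subspace $E_1$ of $H^\infty/\xi^NH^\infty$. We write
\[
|p|_k=\inf_{g\in H^\infty}\|p+\xi^kg\|_\infty\,,
\]
and we endow this quotient with the norm $|\cdot|_N$. Let $E_2$ be the $(n-1)$-dimensional subspace spanned by the classes of $\xi^{N-n+1},\dots,\xi^{N-1}$. The distance from $p$ to $E_2$ is $|p|_{N-n+1}$. By the Krein--Krasnosel'skii--Milman theorem, there exists $u\in W$ such that
\[
|p_u|_N=|p_u|_{N-n+1}=1\,.
\]
Let $b$ be the element of least norm in $p_u+\xi^NH^\infty$. It is also the element of least norm in the larger set $p_u+\xi^{N-n+1}H^\infty$. By the Carath\'eodory--Fej\'er theorem, it is a Blaschke product of degree at most $N-n$. The function $g=(b-p_u)/\xi^N$ is then holomorphic near $\overline\D$. By \eqref{eq.v}, the corresponding $v$ has modulus one on $\partial\Omega$, and $\deg v=N-\deg b\geq n$.
\end{proof}

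\subsubsection{Proof of Proposition \ref{prop.degree}}
Let $\lambda=2\sqrt\nu$. By the min-max formulas and by density, there is an $n$-dimensional subspace $W\subset\mathcal C$ on which $q_\lambda$ is negative definite. In case \eqref{it.dega}, we use \eqref{eq.comm} and we choose $W\subset H^1_0(\Omega)$.

Let $v$ be given by Lemma \ref{lem.unimodular}, and let $u=\dA v$. By \eqref{eq.ipp}, the Cauchy--Schwarz inequality and $q_\lambda(u)\leq0$,
\[
\|u\|^2\leq\|v\|\|\dAx u\|+\|v\|_{\partial\Omega}\|u\|_{\partial\Omega}
\leq\big(\|v\|^2+\lambda^{-1}\|v\|^2_{\partial\Omega}\big)^{1/2}\lambda\|u\|\,.
\]
Thus $\mathscr E_\nu(v)\leq\lambda\|v\|^2_{\partial\Omega}$. In case \eqref{it.dega}, the boundary term is absent and $\mathscr E_\nu(v)\leq0$.

If $v$ vanished on $\partial\Omega$, we would have $\mathscr E_\nu(v)\leq0$ in both cases, whereas \eqref{eq.comm} would give $\mathscr E_\nu(v)\geq4(1-\nu)\|v\|^2>0$. Therefore $v\in\mathscr U_n(\Omega)$ and $\|v\|^2_{\partial\Omega}=|\partial\Omega|$. The proposition is proved.

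\subsection{A sharp estimate of the energy}\label{sec.energy}
We prove Proposition \ref{prop.energy}. Let $v\in\mathscr U_n(\Omega)$. For $s>0$, we let
\[
\rho=|v|^2\,,\qquad \Gamma_s=\{\rho=s\}\,,\qquad x(s)=\frac1\pi|\{\rho\leq s\}|\,.
\]
Since its degree is not zero, $v$ vanishes somewhere in $\Omega$. Thus $x(s)>0$, and $\Gamma_s\neq\emptyset$ for $s<1$. We call $s\in(0,+\infty)\setminus\{1\}$ regular if it is not a critical value of $\rho$. By Sard's theorem, almost every $s$ is regular. For such $s$, $\Gamma_s$ is a finite union of smooth closed curves in $\Omega$, and we set
\[
e(s)=\frac1{4\pi}\int_{\Gamma_s}\frac{|\dA v|^2}{|\nabla\rho|}\,.
\]
We have $\|v\|^2=\pi\int_0^\infty(\Phi-x(s))\dd s$. By the coarea formula,
\begin{equation}\label{eq.coarea}
\frac{\mathscr E_\nu(v)}{4\pi}\geq\int_0^\infty\Big(e(s)-\nu\big(\Phi-x(s)\big)\Big)\dd s\,.
\end{equation}

\subsubsection{The energy on a level curve}
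On $\Gamma_s$, let $\mathbf n=\nabla\rho/|\nabla\rho|$, and let $\mathbf t$ be its image by the rotation of angle $\pi/2$. Write locally $v=\sqrt\rho\,e^{i\theta}$. The vector field $\mathbf J=\nabla\theta-\mathbf A$ is well defined where $v\neq0$, and $\operatorname{curl}\mathbf J=-2$ there. With $\gamma=|\nabla\rho|/(2s)$, a computation in the frame $(\mathbf n,\mathbf t)$ gives
\[
\dA v=-i\overline{\mathbf n}\,v\,\big(\gamma+\mathbf J\cdot\mathbf t+i\,\mathbf J\cdot\mathbf n\big)\,,
\]
where $\overline{\mathbf n}$ is the conjugate of $\mathbf n$, seen as a complex number. Therefore, for all $\alpha\in\R$,
\[
\frac{|\dA v|^2}{|\nabla\rho|}\geq\frac{(\gamma+\mathbf J\cdot\mathbf t)^2}{2\gamma}\geq2\alpha(\gamma+\mathbf J\cdot\mathbf t)-2\alpha^2\gamma\,,
\]
and
\begin{equation}\label{eq.level}
e(s)\geq\frac{\alpha(1-\alpha)}{2\pi}\int_{\Gamma_s}\gamma+\frac{\alpha}{2\pi}\int_{\Gamma_s}\mathbf J\cdot\mathbf t\,.
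\end{equation}

\subsubsection{The levels $s>1$}
The set $\{\rho>s\}$ is relatively compact in $\Omega$ and contains no zero of $v$. Its boundary is $\Gamma_s$, with the orientation $-\mathbf t$. By Stokes' formula, $\int_{\Gamma_s}\mathbf J\cdot\mathbf t=2\pi(\Phi-x(s))$. Taking $\alpha=1$ in \eqref{eq.level}, we get $e(s)\geq\Phi-x(s)$. Since $\nu\leq1$, these levels give a non-negative contribution to \eqref{eq.coarea}.

\subsubsection{The levels $s<1$}
Now $\{\rho<s\}$ is relatively compact in $\Omega$ and contains all the zeros of $v$. Its boundary is $\Gamma_s$, with the orientation $\mathbf t$. Hence
\[
\frac1{2\pi}\int_{\Gamma_s}\mathbf J\cdot\mathbf t=\deg v-x(s)\geq n-x(s)\,.
\]
The function $x$ is smooth near the regular value $s$, and $\pi x'(s)=\int_{\Gamma_s}|\nabla\rho|^{-1}>0$. By the Cauchy--Schwarz inequality and the definition of a profile,
\[
\frac1{2\pi}\int_{\Gamma_s}\gamma\geq\frac{|\Gamma_s|^2}{4\pi^2sx'(s)}\geq\frac1\tau\,,\qquad\text{where }\tau=\frac{sx'(s)}{I(x(s))}\,.
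\]
We write $Y$ for $Y(x(s))$, and $Z=Y+x(s)-n$. Both numbers are non-negative, and $n-x(s)=Y-Z$. We claim that
\begin{equation}\label{eq.calib}
e(s)\geq Y-\tau YZ\,.
\end{equation}
This is clear if $Y=Z=0$. Otherwise, let $k=Y+Z$ and take $\alpha=Y/k\in[0,1]$ in \eqref{eq.level}. Since $1/\tau\geq2k-k^2\tau$, we obtain
\[
e(s)\geq\frac{YZ}{k^2}(2k-k^2\tau)+\frac Yk(Y-Z)=Y-\tau YZ\,.
\]

\subsubsection{Integration over the levels}
Let $G(x)=Y(x)-\nu(\Phi-x)$. By \eqref{eq.Y}, $G'=-Y(Y+x-n)/I\leq0$. Hence
\[
\beta(s)=G(x(s))-G(\Phi)
\]
is bounded, non-negative and non-increasing. Since $G(\Phi)=Y(\Phi)$, inequality \eqref{eq.calib} reads
\[
e(s)-\nu\big(\Phi-x(s)\big)\geq Y(\Phi)+\beta(s)+s\beta'(s)\qquad\text{for almost every }s\in(0,1)\,.
\]
The function $\beta$ need not be absolutely continuous, but its monotonicity is enough to give
\[
-\int_0^1s\beta'(s)\dd s=\int_0^1\int_\sigma^1\big(-\beta'(s)\big)\dd s\dd\sigma\leq\int_0^1\beta(\sigma)\dd\sigma\,.
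\]
With \eqref{eq.coarea}, we conclude that $\mathscr E_\nu(v)\geq4\pi Y(\Phi)$. This proves Proposition \ref{prop.energy}.

\section{Lower bound for the Dirac eigenvalues at fixed area}\label{sec.area}

We prove Point \eqref{it.area} of Theorem \ref{thm.dirac}. In this section, we normalize by $|\Omega|=\pi$, so that $B=2\Phi$. The constants $c,C>0$ depend only on $n$, and $\Phi$ is larger than a constant that depends only on $n$. Integrals are over $\D$ unless otherwise stated. We write $r=|\zeta|$, $\|\cdot\|_p$ for the norm of $L^p(\D)$, $\|\cdot\|_\T$ for that of $L^2(\T)$, and $\langle\cdot\rangle$ for the mean over the circle of radius $r$.

\subsection{Preliminaries}

\subsubsection{The geometry}
Let $F:\D\to\Omega$ be a biholomorphism sending $0$ to the chosen minimum point of $\phi$. After a rigid motion, $F=\sum_{k\geq1}a_k\zeta^k$, with $a_1=\mathfrak r>0$ and $\sum_kk|a_k|^2=1$.

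\begin{notation}
We let $\varepsilon=(1-a_1^2)^{1/2}$, which vanishes only when $\Omega$ is a disk, and
\[
V=|F'|\,,\quad \eta=|F'-1|\,,\quad T=-4\phi\circ F\,,\quad T_0=1-r^2\,,\quad S=T-T(0)+r^2\,.
\]
Note that $|V-1|\leq\eta$, $\|V\|_2^2=\pi$ and $0\leq T\leq T(0)$.
\end{notation}

The next lemma says that the deviations from the disk are of order $\varepsilon$, and gives bounds of order $\varepsilon^2$ for their circular means.

\begin{lemma}\label{lem.geom}
We have
\begin{enumerate}[\rm (i)]
\item $\|\eta\|_2\leq C\varepsilon$, $\eta\leq C\varepsilon$ for $r\leq\frac12$, and $\langle V-1\rangle\leq\frac12\langle\eta^2\rangle$;
\item $\frac12\varepsilon^2\leq1-T(0)\leq\varepsilon^2$, $0\leq\langle S\rangle\leq\varepsilon^2r^2$, and $\langle T_0-T\rangle\leq\varepsilon^2$;
\item $|T-T_0|\leq C\varepsilon$ and $|S|\leq C\varepsilon r^2$ on $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
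We have $\|\eta\|_2^2=\pi((1-a_1)^2+\varepsilon^2)\leq2\pi\varepsilon^2$. By the Cauchy estimates, $F'-1$ and $F''$ are $\mathscr O(\varepsilon)$ for $r\leq\frac34$. Moreover, $V-1\leq\frac12(V^2-1)=\Re(F'-1)+\frac12\eta^2$, and $\langle F'-1\rangle=a_1-1\leq0$. This proves the first point.

For $h$ holomorphic and smooth on $\overline\D$, let $T[h]$ be the harmonic extension of $|h|^2_{|\T}$ minus $|h|^2$. Since $\Delta T=-4|F'|^2$ and $T=0$ on $\T$, we have $T=T[F]$. Similarly, $T_0=T[\zeta]$. It follows that
\[
1-T(0)=\sum_{k\geq2}(k-1)|a_k|^2\,,\qquad\langle S\rangle=r^2-\sum_{k\geq1}|a_k|^2r^{2k}\,.
\]
As $\varepsilon^2=\sum_{k\geq2}k|a_k|^2$ and $T_0-T=1-T(0)-S$, the second point follows.

At each point of $\D$, $T[h]$ is the variance of $h$ for the harmonic measure. Thus $h\mapsto\sqrt{T[h]}$ is a seminorm. We also have $T[h]\leq\pi^{-1}\|h'\|_2^2$: at the origin, this is read on the Taylor coefficients, and the general case follows by composing $h$ with an automorphism of $\D$. Therefore $|\sqrt T-\sqrt{T_0}|\leq\sqrt2\varepsilon$, so that $T-T_0$ and $S$ are $\mathscr O(\varepsilon)$ on $\D$.

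Finally, $\Delta S=4(1-|F'|^2)$ and its gradient are $\mathscr O(\varepsilon)$ for $r\leq\frac34$. By interior elliptic estimates, the second derivatives of $S$ are $\mathscr O(\varepsilon)$ for $r\leq\frac12$. Since $T$ is maximal at $0$, $S$ and $\nabla S$ vanish at $0$. Hence $|S|\leq C\varepsilon r^2$.
\end{proof}

\subsubsection{The eigenfunction of the disk}
For $\Phi>n$, $y_\nu(\Phi)$ has a positive limit as $\nu\to0$, and $y_1(\Phi)<0$. We can thus fix $\nu\in(0,1)$ such that $y_\nu(\Phi)=\sqrt{\nu\Phi}$. We let
\[
f=f_\nu\,,\qquad\mu=2\sqrt{\nu\Phi}\,,\qquad\Lambda=\mu e^\Phi\,.
\]
By Lemma \ref{lem.disk} and a dilation, $\lambda_n^+(\D)\leq\mu$. The function $f$ is positive and decreasing on $[0,\Phi]$, and \eqref{eq.kummer} gives
\begin{equation}\label{eq.intkummer}
-x^ne^{-x}f'(x)=\nu\int_0^xt^{n-1}e^{-t}f(t)\dd t\,.
\end{equation}
Since $\mu=2y_\nu(\Phi)$, we get
\[
\Lambda=\frac{2\Phi^nf(\Phi)}{\int_0^\Phi t^{n-1}e^{-t}f(t)\dd t}\leq C\Phi^n\,.
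\]
By concavity, $1-f(\Phi)\leq\Phi|f'(\Phi)|=\mu f(\Phi)/2$. Therefore
\begin{equation}\label{eq.Lambda}
\mu\leq C\Phi^ne^{-\Phi}\,,\qquad\tfrac12\leq f\leq1\ \text{ on }[0,\Phi]\,,\qquad c\Phi^n\leq\Lambda\leq C\Phi^n\,.
\end{equation}
We let
\[
U^0_\pm=\mu e^{\pm\Phi T_0}\,,\qquad w_0=\zeta^{n-1}f(\Phi r^2)\,,\qquad\psi_0=\frac{2\dbar w_0}{U_-^0}=\frac{2\Phi}{\mu}\zeta^nf'(\Phi r^2)e^{\Phi T_0}\,.
\]
By \eqref{eq.intkummer}, $e^{-x}|f'(x)|\leq\nu$ on $[0,\Phi]$, so that $|\psi_0|\leq\Lambda$. Kummer's equation and the choice of $\nu$ give $2\partial_\zeta\psi_0=-U_+^0w_0$ in $\D$, and $\psi_0=-\zeta w_0$ on $\T$. Hence, for all $g\in H^1(\D)$,
\begin{equation}\label{eq.weak}
\int\overline{\psi_0}\,2\dbar g=\int U_+^0\overline{w_0}g-\int_\T\overline{w_0}g\,.
\end{equation}

\subsubsection{Reduction to the unit disk}
Let $\lambda=(1+\varepsilon^2)\mu$ and $U_\pm=\lambda Ve^{\pm\Phi T}$. We pass to the gauge $B(-\partial_2\phi,\partial_1\phi)$, in which $\dAx=-2ie^{-B\phi}\partial_{\overline z}e^{B\phi}$. Writing $w=(F')^{1/2}(e^{B\phi}u)\circ F$, we find that $\lambda^{-1}q_\lambda(u)$ equals
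\[
\mathscr Q(w)=\int\frac{|2\dbar w|^2}{U_-}+\|w\|_\T^2-\int U_+|w|^2\,.
\]

\begin{proposition}\label{prop.positive}
There exists $\Phi_n$, depending only on $n$, such that the following holds for $\Phi\geq\Phi_n$. If $w\in H^1(\D)$ satisfies $\int_\T w\overline\zeta^k=0$ for $0\leq k\leq n-2$, then $\mathscr Q(w)\geq0$.
\end{proposition}

These are $n-1$ linear conditions. By \eqref{eq.minmax}, the proposition gives $\lambda_n^+(\Omega)\geq\lambda\geq(2-\mathfrak r^2)\lambda_n^+(\D)$, which is Point \eqref{it.area} of Theorem \ref{thm.dirac}.

\subsection{Proof of Proposition \ref{prop.positive}}
Let $\Pi w$ be the Cauchy integral of $w_{|\T}$, that is, its orthogonal projection on the Hardy space. Carleman's inequality \cite{Carleman} gives the first estimate below. The second one follows from the Cauchy--Pompeiu formula and the Hardy--Littlewood--Sobolev inequality:
\begin{equation}\label{eq.L4}
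\|\Pi w\|_4\leq C\|w\|_\T\,,\qquad\|w-\Pi w\|_4\leq C\|\dbar w\|_{4/3}\,.
\end{equation}
Since $\|U_-\|_2\leq C\mu$, H\"older's inequality gives, for all $p\in L^2(\D)$,
\begin{equation}\label{eq.holder}
\|p\|^2_{4/3}\leq C\mu\int\frac{|p|^2}{U_-}\,.
\end{equation}
By Lemma \ref{lem.geom}, for $\Phi\geq4$,
\begin{equation}\label{eq.gain}
U_+\leq e^{-\Phi\varepsilon^2/4}\widetilde U\,,\qquad\text{where }\widetilde U=U_+^0Ve^{\Phi S}=\Lambda Ve^{\Phi(T-T(0))}\leq\Lambda V\,.
\end{equation}
We distinguish two cases by means of a small number $\varepsilon_0>0$. It will be fixed at the end, depending only on $n$.

\subsubsection{Domains far from the disk}
If $\varepsilon\geq\varepsilon_0$, then \eqref{eq.Lambda} and \eqref{eq.L4}--\eqref{eq.gain} give
\[
\int U_+|w|^2\leq\|U_+\|_2\|w\|_4^2\leq C\Phi^ne^{-\Phi\varepsilon_0^2/4}\Big(\|w\|_\T^2+\int\frac{|2\dbar w|^2}{U_-}\Big)\,.
\]
Thus $\mathscr Q\geq0$ when $\Phi$ is large enough, in terms of $n$ and $\varepsilon_0$.

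\subsubsection{Domains close to the disk}
Assume that $\varepsilon\leq\varepsilon_0$. We take $\varepsilon_0$ so small that $|S|\leq r^2/2$ on $\D$, and $V\geq\frac12$ for $r\leq\frac12$. The constants below do not change if $\varepsilon_0$ is decreased. We let
\[
\widehat U=\Lambda(1+V)e^{-\Phi r^2/2}\geq\widetilde U\,.
\]
By homogeneity and continuity, it is enough to consider $w=w_0+g$, where $\int_\T g\overline\zeta^k=0$ for $0\leq k\leq n-1$.

\begin{enumerate}[\rm i.]
\item Let $\widetilde{\mathscr Q}$ be the form $\mathscr Q$ with $U_+$ replaced by $\widetilde U$, and let
\[
K=\int\frac{|2\dbar w-U_-\psi_0|^2}{U_-}=\int\frac{|2\dbar g-(U_--U_-^0)\psi_0|^2}{U_-}\,.
\]
We expand the first expression of $K$, and we use \eqref{eq.weak} for $g$ and for $w_0$. This gives the identity
\begin{multline}\label{eq.identity}
\widetilde{\mathscr Q}(w)=K+\|g\|_\T^2-\int\widetilde U|g|^2-\int(U_--U_-^0)|\psi_0|^2\\
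-\int(\widetilde U-U_+^0)\big(|w_0|^2+2\Re(\overline{w_0}g)\big)\,.
\end{multline}

\item We estimate the last term. For $j\in\{0,1,2\}$,
\begin{equation}\label{eq.moments}
\int\Lambda r^{2n-2}(\Phi r^2)^je^{-\Phi r^2/2}(\varepsilon^2+\eta^2)\leq C\varepsilon^2\,.
\end{equation}
Indeed, for $r\leq\frac12$, we use $\eta\leq C\varepsilon$ and a rescaling. For $r\geq\frac12$, the weight is bounded and $\|\eta\|_2\leq C\varepsilon$. By Taylor's formula,
\begin{align*}
|Ve^{\Phi S}-1|&\leq C(\eta+\varepsilon\Phi r^2)e^{\Phi r^2/2}\,,\\
|Ve^{\Phi S}-1-(V-1)-\Phi S|&\leq C(\eta^2+\varepsilon^2\Phi^2r^4)e^{\Phi r^2/2}\,.
\end{align*}
The weight $U_+^0|w_0|^2$ is radial and at most $\Lambda r^{2n-2}e^{-\Phi r^2}$. The terms $V-1$ and $\Phi S$ thus contribute only through their circular means. With Lemma \ref{lem.geom} and \eqref{eq.moments}, we get
\begin{equation}\label{eq.plus}
\int(\widetilde U-U_+^0)|w_0|^2\leq C\varepsilon^2\,,\qquad\int\frac{(\widetilde U-U_+^0)^2}{\widehat U}|w_0|^2\leq C\varepsilon^2\,.
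\end{equation}

\item Since $T$ and $T_0$ are non-negative and $|T-T_0|\leq C\varepsilon$, we have in the same way $|U_--U_-^0|\leq C\mu(\eta+\Phi\varepsilon)$ and
\[
\big|U_--U_-^0-U_-^0\big(V-1+\Phi(T_0-T)\big)\big|\leq C\mu(\eta^2+\Phi^2\varepsilon^2)\,.
\]
The function $|\psi_0|$ is radial and at most $\Lambda$. By Lemma \ref{lem.geom} and \eqref{eq.Lambda},
\begin{equation}\label{eq.minus}
\begin{gathered}
\int(U_--U_-^0)|\psi_0|^2\leq C\mu\Lambda^2\Phi^2\varepsilon^2\leq C\varepsilon^2\,,\\
\|(U_--U_-^0)\psi_0\|_2\leq C\mu\Lambda\Phi\varepsilon\,.
\end{gathered}
\end{equation}
Inserting \eqref{eq.plus} and \eqref{eq.minus} in \eqref{eq.identity}, and using Young's inequality, we obtain
\begin{equation}\label{eq.Qtilde}
\widetilde{\mathscr Q}(w)\geq K+\|g\|_\T^2-2\int\widehat U|g|^2-C\varepsilon^2\,.
\end{equation}

\item The function $\Pi g$ vanishes to order $n$ at $0$, so that $|\Pi g|\leq Cr^n\|g\|_\T$ for $r\leq\frac12$. On $\{r\geq\frac12\}$, the $L^2$-norm of $\widehat U$ is at most $C\Lambda e^{-\Phi/8}$. With \eqref{eq.L4}, this yields
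\[
\int\widehat U|\Pi g|^2\leq C\Phi^{-1}\|g\|_\T^2\,.
\]
By \eqref{eq.L4}, \eqref{eq.holder}, \eqref{eq.minus} and the second expression of $K$,
\[
\int\widehat U|g-\Pi g|^2\leq C\Lambda\|\dbar g\|^2_{4/3}\leq C\Lambda\big(\mu K+\mu^2\Lambda^2\Phi^2\varepsilon^2\big)\,.
\]
Since $\mu$ is exponentially small,
\begin{equation}\label{eq.g}
\int\widehat U|g|^2\leq C\Phi^{-1}\big(K+\|g\|_\T^2+\varepsilon^2\big)\,.
\end{equation}

\item We finally use the gain in \eqref{eq.gain}. Let $\kappa=1-e^{-\Phi\varepsilon^2/4}\geq c\min(1,\Phi\varepsilon^2)$. Integrating over $\{r\leq\Phi^{-1/2}\}$ and using \eqref{eq.Lambda}, we see that $\int\widetilde U|w_0|^2\geq c$. Since $|w|^2\geq\frac12|w_0|^2-|g|^2$, it follows from \eqref{eq.Qtilde} and \eqref{eq.g} that
\begin{align*}
\mathscr Q(w)&\geq\widetilde{\mathscr Q}(w)+\kappa\int\widetilde U|w|^2\\
&\geq\Big(1-\frac C\Phi\Big)\big(K+\|g\|_\T^2\big)+c\min(1,\Phi\varepsilon^2)-C\varepsilon^2\,.
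\end{align*}
\end{enumerate}
We fix $\varepsilon_0$ so that $C\varepsilon_0^2\leq c$. The last expression is then non-negative for $\Phi\geq\max(C,C/c)$. This proves Proposition \ref{prop.positive}.

\appendix
\section{Optimality of the assumptions}\label{app.sharp}

We prove Proposition \ref{prop.sharp}, with $B=2$. We denote by $D(\Phi)$ the disk of flux $\Phi$.

\subsection{The condition on the flux}
By \eqref{eq.diskvalue}, $\lambda_n(D(n))=6=\lambda_1(D(1))$. This gives the first assertion of Point \eqref{it.sharp1}.

By the implicit function theorem, the zero $X_n(\nu)$ of $f_\nu$ continues smoothly to values of $\nu$ slightly larger than $1$. The function $z^{n-1}e^{-|z|^2/2}f_\nu(|z|^2)$ is then a Dirichlet eigenfunction on $D(X_n(\nu))$, with eigenvalue $2+4\nu$. Formula \eqref{eq.diskvalue} and strict domain monotonicity give
\[
\lambda_{n-1}(D(n))<6=\lambda_{n+1}(D(n+1))<\lambda_{n+1}(D(n))\,.
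\]
By continuity of the eigenvalues, $\lambda_n(D(X_n(\nu)))=2+4\nu$ for $\nu$ close to $1$. Next, \eqref{eq.Xprime} and an integration by parts give
\[
X_n'(1)=-n^2\int_0^1t^{n-1}e^{n(1-t)}(1-t)^2\dd t=-n\int_0^1(te^{1-t})^n\dd t\,.
\]
Since $te^{1-t}<1$ on $(0,1)$, we have $nX_1'(1)<X_n'(1)<0$ for $n\geq2$.

Let $\Phi=X_n(\nu)<n$, with $\nu>1$ close to $1$. Then $nX_1(\nu)<\Phi$, and thus $nX_1(\nu')<\Phi$ for some $\nu'<\nu$ close to $\nu$. We place $n$ disjoint copies of $D(X_1(\nu'))$ in a row, join them by thin channels, and enlarge the result to a simply connected domain $\Omega$ of flux $\Phi$. By domain monotonicity, $\lambda_n(\Omega)\leq2+4\nu'<\lambda_n(D(\Phi))$.

\subsection{The condition on the topology}
Let $n\geq3$, $\Phi=X_n(\nu)$ with $\nu\in(0,1]$, and $f=f_\nu$. For $\delta>0$ small, the annulus $\Omega=\{\delta<|z|^2<\Phi+\delta\}$ has flux $\Phi$. For $0\leq m\leq n-1$, let
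\[
j_m(\delta)=\int_0^{\Phi+\delta}x^me^{-x}\big(xf'(x-\delta)^2-\nu f(x-\delta)^2\big)\dd x\,.
\]
By \eqref{eq.sector2}, $j_m(0)<0$ for $m\leq n-2$, and $j_{n-1}(0)=0$. By \eqref{eq.kummer},
\[
j_{n-1}'(0)=\Phi^ne^{-\Phi}f'(\Phi)^2-2\int_0^\Phi\big(x^ne^{-x}(f')^2\big)'\dd x=-\Phi^ne^{-\Phi}f'(\Phi)^2<0\,.
\]
We use \eqref{eq.sector} with $g(x)=\chi_m(x)f(x-\delta)$, where $\chi_m$ is a continuous cut-off function that vanishes on $[0,\delta]$.

For $m\geq1$, we take $\chi_m$ affine on $[\delta,2\delta]$ and equal to $1$ afterwards. The integral in \eqref{eq.sector} is then $j_m(\delta)+\mathscr O(\delta^m)$. For $m=0$, we take $\chi_0$ affine in $\ln x$ on $[\delta,\sqrt\delta]$ and equal to $1$ afterwards, and the integral is $j_0(\delta)+o(1)$. Since $n-1\geq2$, all these $n$ integrals are negative for $\delta$ small. Therefore $\lambda_n(\Omega)<2+4\nu=\lambda_n(D(\Phi))$, which is Point \eqref{it.sharp2}.

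\end{document}
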